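\documentclass[showkeys,eqsecnum,prd,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Vacuum instability in QED with analytic $x$-steps. Complete list of
cases with elementary distributions of created pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sauter step and the asymmetric step of Breev, Gavrilov and Gitman are
analytic electric potential steps ($x$-steps) for which the mean numbers of
created pairs are elementary functions. We determine all short-range analytic
steps with a nonvanishing field that have this property. They are the steps
whose field is a polynomial of degree at most three in the potential. In this
family the height and the decay lengths of the two tails are independent, and
the two known cases correspond to the ratios $1$ and $2$ of these lengths. We
solve the Dirac equation for the whole family and obtain the reflection
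probabilities and the mean numbers of pairs. For every other step of the
class, we prove that the gradient expansion of the mean numbers diverges
factorially for almost all quantum numbers of the Klein zone. This excludes
an elementary dependence on the width of the step. The proof makes no
assumption about reduction to special functions or about the behavior of the
potential in the complex plane.
\end{abstract}

\keywords{Pair creation, Schwinger effect, Dirac equation, exact solutions,
semiclassical expansion}

\maketitle

\section{Introduction\label{S1}}

A strong electric field makes the vacuum of QED decay into electron-positron
pairs \cite{Sauter,Schwinger}. Most exact information on this effect comes
from the few backgrounds in which the Dirac equation can be integrated. For
static fields of a fixed direction that depend on one coordinate ($x$-steps),
the quantum theory was constructed by Gavrilov and Gitman \cite{GG16}. It
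expresses the characteristics of the vacuum instability through stationary
solutions of the Dirac equation. It has been applied to the Sauter and Klein
steps, to the field of a capacitor, and to exponential and inverse-square
fields \cite{GG16,GG16b,GGS17,AGG20}. The last three backgrounds are defined
piecewise, and their distributions of pairs involve special functions. For
the analytic Sauter step the distribution is elementary.

Breev, Gavrilov and Gitman \cite{BGG} found a second analytic step with an
elementary distribution, $A_0\propto(1+e^{x/\sigma})^{-1/2}$. The same profile
had been used for the Schr\"odinger equation \cite{Ish16}, for a magnetic
barrier \cite{IJ}, and for a time-dependent field \cite{BGGS}. In the present
article we find all analytic steps with this property.

We work in $d\geq3$ space-time dimensions. The potential energy of an electron
is $U(x)=\mathcal U(x/\sigma)$, where $\sigma>0$ is the width, and the field
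is given by $eE=dU/dx$. By an \emph{analytic step} we mean one whose profile
$\mathcal U(s)$ is real-analytic on the real axis and satisfies
\begin{equation}
\mathcal U'>0,\qquad \int|s|\,\mathcal U'\,ds<\infty,\qquad
\int|\mathcal U^{(j)}|\,ds<\infty\quad(j\geq1).  \label{class}
\end{equation}
We write $U_{\rm L/R}=U(\mp\infty)$ and suppose that the step is critical,
$\delta U=U_{\rm R}-U_{\rm L}>2m$. Since $U$ is monotone, the field is a
function of the potential,
\begin{equation}
\mathcal U'=F(\mathcal U),\qquad eE=F(U)/\sigma ,  \label{F}
\end{equation}
where $F$ is positive and analytic on $(U_{\rm L},U_{\rm R})$.

For two arbitrary lengths $\sigma_{\rm L},\sigma_{\rm R}>0$, consider the step
given parametrically by
\begin{equation}
x=\sigma_{\rm L}\ln\xi-\sigma_{\rm R}\ln(1-\xi),\qquad
U=\frac{\sigma_{\rm L}U_{\rm L}(1-\xi)+\sigma_{\rm R}U_{\rm R}\,\xi}
{\sigma_{\rm L}(1-\xi)+\sigma_{\rm R}\,\xi},\qquad 0<\xi<1.  \label{family}
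\end{equation}
A change of the width multiplies both lengths by a common factor. The field is
\begin{equation}
eE=\frac{(U-U_{\rm L})(U_{\rm R}-U)}{\delta U^2}
\left[\frac{U_{\rm R}-U}{\sigma_{\rm L}}+\frac{U-U_{\rm L}}{\sigma_{\rm R}}\right],
\label{cubic}
\end{equation}
so we call these steps and their translates \emph{cubic}. The field decays as
$e^{x/\sigma_{\rm L}}$ on the left and as $e^{-x/\sigma_{\rm R}}$ on the
right. The case $\sigma_{\rm R}=\sigma_{\rm L}$ is the Sauter step. For
$\sigma_{\rm R}=2\sigma_{\rm L}$ and $U_{\rm R}=0$ one gets
$U=U_{\rm L}(1+4e^{x/\sigma_{\rm L}})^{-1/2}$, a translate of the step of
Ref.~\cite{BGG}.

Let $N_n^{\rm cr}$ be the mean number of pairs created with energy $p_0$ and
transverse energy $\pi_\perp=\sqrt{\mathbf p_\perp^2+m^2}$. We establish three
results.
\begin{enumerate}
\item[(i)] For every cubic step, $N_n^{\rm cr}$ is given by the elementary
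formula (\ref{N}).

\item[(ii)] For every analytic step,
$\ln N_n^{\rm cr}\sim-\sum_{k\geq0}S_k\,\sigma^{1-2k}$ as $\sigma\to\infty$.
If the step is cubic, $S_k=0$ for all $k\geq1$. If it is not, then
\begin{equation}
\limsup_{k\to\infty}\left[|S_k|/(2k)!\right]^{1/k}>0  \label{div}
\end{equation}
for almost all $(p_0,\pi_\perp)$ in the Klein zone.

\item[(iii)] If $N_n^{\rm cr}$ is an elementary function of $\sigma$ for a set
of $(p_0,\pi_\perp)$ of positive measure, then the analytic step is cubic.
\end{enumerate}
In (iii), elementary means built from algebraic functions, real exponentials
and logarithms, with oscillating factors allowed to enter rationally. The
precise definition is in Sec.~\ref{S6}. The dependence on the quantum numbers
is not restricted.

The main results are (ii) and (iii). Result (i) uses a classical device: the
variable $\xi$ of Eq.~(\ref{family}) was employed by Bambini and Berman
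\cite{BB} for asymmetric pulses in two-level systems. A cubic $F$ with a
double root at one end gives the known Lambert-$W$ step \cite{IshW,SHI}, whose
Coulomb tail violates (\ref{class}). Convergent WKB series have been exhibited
for particular solvable potentials \cite{Barclay}, and exactness of the
leading order has been studied for potentials with a prescribed global
analytic structure \cite{Mil}. We are not aware of an earlier proof of
divergence that covers all analytic profiles outside an explicit family.

Sections \ref{S2} and \ref{S3} treat the cubic steps. The gradient expansion
for an arbitrary profile is derived in Sec.~\ref{S4}, and its divergence is
proved in Sec.~\ref{S5}. Result (iii) is obtained in Sec.~\ref{S6}, and
Sec.~\ref{S7} comments on its scope. Three appendices contain auxiliary
estimates. Throughout, $\hbar$ and the speed of light equal one.

\section{Solutions of Dirac equation with cubic $x$-steps\label{S2}}

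\subsection{General solution}

At a given $\mathbf p_\perp$, the Hermitian matrices $\gamma^0\gamma^1$ and
$\gamma^0(\boldsymbol\gamma_\perp\mathbf p_\perp+m)/\pi_\perp$ in the Dirac
Hamiltonian anticommute and square to one. Hence, for any step, the stationary
equation splits into $2^{[d/2]-1}$ copies of the real system
\begin{equation}
\frac{d\psi}{dx}=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix}\psi,\qquad
\alpha=\pi_\perp+p_0-U,\qquad \beta=\pi_\perp-p_0+U.  \label{dirac}
\end{equation}
The determinant of two solutions does not depend on $x$, and the current of a
solution is $i\det(\psi,\bar\psi)$. As in Refs.~\cite{GG16,BGG}, we put
\[
\pi_0({\rm L/R})=p_0-U_{\rm L/R},\qquad
|p^{\rm L/R}|=\sqrt{\pi_0({\rm L/R})^2-\pi_\perp^2}.
\]
Both momenta are real and nonzero in the ranges $\Omega_1$
($p_0>U_{\rm R}+\pi_\perp$) and $\Omega_5$ ($p_0<U_{\rm L}-\pi_\perp$), and in
the Klein zone $\Omega_3$ ($U_{\rm L}+\pi_\perp<p_0<U_{\rm R}-\pi_\perp$). We
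consider these three ranges.

For the step (\ref{family}),
\[
\frac{dx}{d\xi}=\frac{\sigma_{\rm L}}{\xi}+\frac{\sigma_{\rm R}}{1-\xi},\qquad
U\frac{dx}{d\xi}=\frac{\sigma_{\rm L}U_{\rm L}}{\xi}
+\frac{\sigma_{\rm R}U_{\rm R}}{1-\xi},
\]
and Eq.~(\ref{dirac}) becomes
\begin{equation}
\frac{d\psi}{d\xi}=\left(\frac{A_{\rm L}}{\xi}+\frac{A_{\rm R}}{1-\xi}\right)\psi,
\qquad
A_{\rm L/R}=\sigma_{\rm L/R}\begin{pmatrix}0&\pi_\perp+\pi_0({\rm L/R})\\
\pi_\perp-\pi_0({\rm L/R})&0\end{pmatrix}.  \label{fuchs}
\end{equation}
One has $A_{\rm L}^2=-a^2$, $A_{\rm R}^2=-b^2$ and
$(A_{\rm L}-A_{\rm R})^2=-c^2$, where
\begin{equation}
a=\sigma_{\rm L}|p^{\rm L}|,\quad b=\sigma_{\rm R}|p^{\rm R}|,\quad
c^2=a^2+b^2+\sigma_{\rm L}\sigma_{\rm R}
\left(\delta U^2-|p^{\rm L}|^2-|p^{\rm R}|^2\right).  \label{abc}
\end{equation}

Let $A_{\rm L}e_{\rm L}=iae_{\rm L}$ and $A_{\rm R}e_{\rm R}=ibe_{\rm R}$,
where both vectors carry a current of modulus one. The squared ratio of the
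components of an eigenvector is $\beta/\alpha$, which takes different values
at $U_{\rm L}$ and $U_{\rm R}$. So the two matrices have no common
eigenvector, and in the basis $e_{\rm L},e_{\rm R}$
\[
A_{\rm L}=\begin{pmatrix}ia&\kappa_1\\0&-ia\end{pmatrix},\qquad
A_{\rm R}=\begin{pmatrix}-ib&0\\ \kappa_2&ib\end{pmatrix},\qquad
\kappa_1\kappa_2=c^2-(a+b)^2\neq0 .
\]
The substitution $\psi=\xi^{ia}(1-\xi)^{ib}(fe_{\rm L}+he_{\rm R})$ gives
$\kappa_1h=\xi\,df/d\xi$ and
\begin{equation}
\xi(1-\xi)\frac{d^2f}{d\xi^2}+\left[1+2ia-(1+\mu_++\mu_-)\xi\right]\frac{df}{d\xi}
-\mu_+\mu_-f=0,\qquad \mu_\pm=i(a+b\pm c).
\end{equation}
This is the Gauss hypergeometric equation.

\subsection{Solutions with plane-wave asymptotics}

The solutions that behave as $e_{\rm L}e^{i|p^{\rm L}|x}$ on the left and as
$e_{\rm R}e^{i|p^{\rm R}|x}$ on the right are, respectively,
\begin{align}
{}_+\psi={}&\xi^{ia}(1-\xi)^{ib}\Big[{}_2F_1(\mu_+,\mu_-;1+2ia;\xi)\,e_{\rm L}
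\notag\\
&+\frac{\kappa_2\,\xi}{1+2ia}\,{}_2F_1(1+\mu_+,1+\mu_-;2+2ia;\xi)\,e_{\rm R}\Big],
\notag\\
{}^+\psi={}&\xi^{-ia}(1-\xi)^{-ib}\Big[{}_2F_1(-\mu_+,-\mu_-;1-2ib;1-\xi)\,e_{\rm R}
\notag\\
&-\frac{\kappa_1(1-\xi)}{1-2ib}\,{}_2F_1(1-\mu_+,1-\mu_-;2-2ib;1-\xi)\,e_{\rm L}\Big].
\end{align}
The second follows from the first by the symmetry $\xi\leftrightarrow1-\xi$,
$A_{\rm L}\leftrightarrow-A_{\rm R}$ of Eq.~(\ref{fuchs}). The solutions
${}_-\psi$ and ${}^-\psi$ are their complex conjugates.

The coefficient $g({}_+|^-)$ of Ref.~\cite{GG16} is the matrix element of the
current between ${}_+\psi$ and ${}^-\psi$. For any step, therefore,
\begin{equation}
|g({}_+|^-)|=|\det({}_+\psi,{}^+\psi)|.  \label{gdet}
\end{equation}
Evaluating the determinant at $\xi\to1$ by the Gauss summation formula, we find
\begin{equation}
\det({}_+\psi,{}^+\psi)=\det(e_{\rm L},e_{\rm R})\,
\frac{\Gamma(1+2ia)\,\Gamma(1-2ib)}
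{\Gamma\big(1+i(a-b+c)\big)\,\Gamma\big(1+i(a-b-c)\big)} .  \label{gamma}
\end{equation}
The matrix $(A_{\rm L}+ia)/2ia$ projects on $e_{\rm L}$ along $\bar e_{\rm L}$,
and $(ib-A_{\rm R})/2ib$ projects on $\bar e_{\rm R}$ along $e_{\rm R}$. The
trace of their product gives
\begin{equation}
|\det(e_{\rm L},e_{\rm R})|^2=\frac{|c^2-(a-b)^2|}{4ab}
=\frac{\left|\delta U^2-(|p^{\rm L}|-|p^{\rm R}|)^2\right|}{4|p^{\rm L}||p^{\rm R}|}.
\label{ee}
\end{equation}

\section{Physical quantities for cubic steps\label{S3}}

We insert Eq.~(\ref{ee}) in Eq.~(\ref{gamma}) and use
$\Gamma(1+it)\Gamma(1-it)=\pi t/\sinh\pi t$. For real as well as imaginary $c$,
\begin{equation}
|g({}_+|^-)|^{-2}=\frac{\sinh(2\pi a)\,\sinh(2\pi b)}
{\left|\sinh\pi(c+a-b)\,\sinh\pi(c-a+b)\right|}.  \label{g}
\end{equation}
In the stable ranges $\Omega_1$ and $\Omega_5$ the relative probability of
reflection is $[1+|g({}_+|^-)|^{-2}]^{-1}$, while in the Klein zone
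$N_n^{\rm cr}=|g({}_+|^-)|^{-2}$ \cite{GG16}. In $\Omega_3$ one has
$|p^{\rm L}|+|p^{\rm R}|<\delta U$, so that $c>a+b$ and
\begin{equation}
N_n^{\rm cr}=\frac{\sinh(2\pi a)\,\sinh(2\pi b)}
{\sinh\pi(c+a-b)\,\sinh\pi(c-a+b)} .  \label{N}
\end{equation}
This is result (i). The vacuum persistence probability is
\begin{equation}
P_v=\prod_{n\in\Omega_3}(1-N_n^{\rm cr})
=\prod_{n\in\Omega_3}\frac{\sinh\pi(c+a+b)\,\sinh\pi(c-a-b)}
{\sinh\pi(c+a-b)\,\sinh\pi(c-a+b)} .
\end{equation}

For $\sigma_{\rm L}=\sigma_{\rm R}$ one has $c=\sigma_{\rm L}\delta U$, and
Eq.~(\ref{N}) is the Sauter distribution. For
$\sigma_{\rm R}=2\sigma_{\rm L}$ one has
$c=\sigma_{\rm L}\sqrt{2\delta U^2+2|p^{\rm R}|^2-|p^{\rm L}|^2}$, and
Eq.~(\ref{g}) is the main formula of Ref.~\cite{BGG}. If either length tends
to zero, the ratio of gamma functions in Eq.~(\ref{gamma}) tends to one, and
Eq.~(\ref{ee}) gives the result for the Klein step. For a wide step,
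\begin{equation}
\ln N_n^{\rm cr}=-2\pi(c-a-b)+\text{terms exponentially small in }\sigma ,
\label{wide}
\end{equation}
where $c-a-b$ is proportional to $\sigma$. There are no corrections in powers
of $1/\sigma$.

\section{Particle creation by a weakly inhomogeneous step of arbitrary
profile\label{S4}}

From now on the step is an arbitrary analytic one and $n\in\Omega_3$. We use
the variables $s=x/\sigma$ and $u=\mathcal U(s)$, so that
$\partial_s=F(u)\partial_u$, and abbreviate
\[
p=p_0,\quad \lambda=\pi_\perp,\quad q=u-p,\quad u_\pm=p\pm\lambda,\quad
\omega=\sqrt{\lambda^2-q^2}.
\]
Then $\alpha=u_+-u$, $\beta=u-u_-$, and $u_\pm$ are the turning points.

The ratio $z=\psi_2/\psi_1$ obeys $\partial_sz=\sigma(\beta-\alpha z^2)$. This
equation has the formal solution $z=\sum_j\sigma^{-j}z_j$ with
\begin{equation}
z_0=\frac{\omega}{\alpha},\qquad
2\omega z_j=-F\,\partial_uz_{j-1}-\alpha\sum_{l=1}^{j-1}z_lz_{j-l}.
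\label{rec}
\end{equation}
Let $z_{\rm e}$ and $z_{\rm o}$ be the parts of the series with even and odd
$j$. Reversing the sign of $\omega$ gives the second solution
$z_{\rm o}-z_{\rm e}$. Subtracting the two Riccati equations yields
$\sigma\alpha z_{\rm o}=-\frac12\partial_s\ln z_{\rm e}$. The formal solutions
of Eq.~(\ref{dirac}) are thus
\begin{equation}
\phi_\pm=z_{\rm e}^{-1/2}\exp\left(\pm\sigma\int_{s_1}^s\alpha z_{\rm e}\,ds\right)
\begin{pmatrix}1\\ z_{\rm o}\pm z_{\rm e}\end{pmatrix},\qquad
\det(\phi_+,\phi_-)=-2.  \label{wkb}
\end{equation}
We introduce the usual WKB periods \cite{Dunham,Voros},
\begin{equation}
S_k=\oint\alpha z_{2k}\,\frac{du}{F(u)} .  \label{Sk}
\end{equation}
The contour runs clockwise close to the segment $[u_-,u_+]$, and $\omega>0$ on
the upper side of the segment.

Choose real points $s_1$ and $s_2$ to the left and to the right of both
turning points. Let $\Pi$ be the broken line
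$s_1\to s_1+i\epsilon\to s_2+i\epsilon\to s_2$. Since $\mathcal U'>0$, for
small $\epsilon$ its image lies in the upper half of the $u$-plane, where
${\rm Re}\,\omega>0$. Moreover, ${\rm Im}\,\omega>0$ on the left side of $\Pi$
and ${\rm Im}\,\omega<0$ on the right side. Hence ${\rm Re}\int\omega\,ds$
increases in both directions from the upper left corner, and decreases in both
directions from the upper right corner.

By Appendix \ref{A1}, there is then an exact solution $\chi_+\simeq\phi_+$ on
the left and upper sides, and an exact solution $\chi_-\simeq\phi_-$ on the
right and upper sides. Here $\simeq$ denotes equality with relative error
$O(\sigma^{-K})$, where $K$ is arbitrary and the series are truncated
accordingly. On the upper side we get $\det(\chi_+,\chi_-)\simeq-2$. At $s_1$
and $s_2$ the series $z_{\rm o}$ is real and $z_{\rm e}$ is positive
imaginary. The currents of $\chi_+$ and $\chi_-$, evaluated at these points,
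are therefore $\simeq2$ and $\simeq-2e^{-I}$, where
\[
I=2\sigma\,{\rm Re}\int_\Pi\alpha z_{\rm e}\,ds=\sum_kS_k\sigma^{1-2k}.
\]
After normalizing the currents to $\pm1$, we have
$|\det(\chi_+,\chi_-)|^2\simeq e^{I}$.

Appendix \ref{A1} also applies on the real half-lines $s\leq s_1$ and
$s\geq s_2$. It shows that, up to a phase, ${}_+\psi$ equals $\chi_+$ plus a
combination of $\chi_+$ and $\bar\chi_+$ with coefficients $O(\sigma^{-K})$.
The same relation holds between ${}^+\psi$ and $\chi_-$. For solutions with
opposite unit currents,
$|\det(\chi_+,\bar\chi_-)|^2=|\det(\chi_+,\chi_-)|^2-1$. So the admixtures
change the determinant (\ref{gdet}) only by a relative amount
$O(\sigma^{-K})$, and
\begin{equation}
\ln N_n^{\rm cr}\sim-\sum_{k=0}^\infty S_k\,\sigma^{1-2k},\qquad \sigma\to\infty .
\label{asym}
\end{equation}

Equation (\ref{rec}) and an integration by parts give
$S_1=\frac18\lambda^2\oint F\omega^{-5}du$. Using
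$\partial_u^4\omega^3=9\lambda^4\omega^{-5}$, we obtain
\begin{equation}
S_0=2\int_{u_-}^{u_+}\frac{\omega\,du}{F},\qquad
S_1=\frac1{36\lambda^2}\int_{u_-}^{u_+}\omega^3\,\frac{d^4F}{du^4}\,du .
\label{S01}
\end{equation}
For small $\lambda$, $\sigma S_0$ reduces to the exponent
$\pi\pi_\perp^2/eE$ of the locally constant field approximation \cite{GGS19}.
For a cubic step, comparison of Eqs.~(\ref{wide}) and (\ref{asym}) shows that
$S_k=0$ for all $k\geq1$.

A nonzero $S_1$ does not by itself exclude an elementary formula, since such
a formula may contain a prefactor that depends on $\sigma$. To exclude it we
need the behavior of the series at large orders.

\section{Divergence of the gradient expansion\label{S5}}

Call a sequence $f_k$ \emph{subfactorial} if $[|f_k|/(2k)!]^{1/k}\to0$. In
this section we assume that $S_k$ is subfactorial on a set of $(p,\lambda)$ of
positive measure, and we deduce that the step is cubic. We first show that the
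analytic continuation of $F$ is single-valued, and then that it has no
singular points.

\subsection{Complex turning points\label{S5a}}

By a \emph{cut} we mean a simple piecewise smooth arc in the complex
$u$-plane, together with a branch of the analytic continuation of $F$ that is
holomorphic and nonzero near the arc. If $u_\pm$ are the ends of the arc,
Eqs.~(\ref{rec}) and (\ref{Sk}) define $S_k$ up to a common sign. With the
contour held fixed, the $S_k$ are holomorphic in $(u_-,u_+)$ on a small bidisk
that does not depend on $k$. On it they satisfy $|S_k|\leq C^{k+1}(2k)!$; see
Appendix \ref{A1}.

The functions $k^{-1}\ln[|S_k|/(2k)!]$ are therefore plurisubharmonic and
uniformly bounded above. For such a sequence on a connected open set there is
a standard alternative \cite{Hormander,Klimek}. Either it tends to $-\infty$
locally uniformly, or the set of points where it tends to $-\infty$ is
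pluripolar. A pluripolar set meets the real plane in a set of measure zero. By
our assumption, the first case holds near some real cut. It then passes from
one bidisk to the next along any continuous deformation of the cut.

Every cut can be reached in this way. Indeed, one shrinks the real cut to a
short segment, carries the segment along a path of analytic continuation of
$F$ that avoids zeros, and lets it grow into the required arc. Consequently,
\emph{$S_k$ is subfactorial for every cut, locally uniformly in its ends.}

\subsection{Absence of branching\label{S5b}}

Suppose that the continuation of $F$ is multivalued. Then some germ of $F$ is
changed by continuation along a closed polygon, which can be chosen to avoid
zeros and to have finitely many self-intersections. At a self-intersection,
consider the loop between the two passages. If it changes the germ, keep only
this loop; otherwise delete it. Finitely many such operations leave a simple
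closed polygon $\mathcal C$ that carries a germ $F_1$ at a point $p$ into a
different germ $F_2$. Moving $p$ slightly along $\mathcal C$, we arrange that
$p$ is interior to an edge and that $F_1(p)$ and $F_2(p)$ are distinct and
nonzero.

Take a disk $|u-p|\leq\epsilon$ that meets $\mathcal C$ in a diameter and on
which $F_1$ and $F_2$ are holomorphic and nonzero. Removing from $\mathcal C$
a short segment $(p-\lambda,p+\lambda)$ leaves a cut with $F=F_1$ near one end
and $F=F_2$ near the other. Now let $\lambda$ move in $0<|\lambda|<\epsilon$,
dragging the two ends of the cut inside the disk.

The part of the integral (\ref{Sk}) outside the disk is holomorphic for
$|\lambda|<\epsilon$. The rest consists of two hairpin integrals, each of which
starts on the circle $|q|=\epsilon$, goes around one turning point, and
returns. When $\lambda$ makes a full turn, each hairpin acquires a multiple of
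the integral over that circle. Hence
\begin{equation}
S_k(e^{2\pi i}\lambda)-S_k(\lambda)=2\pi iL_k(\lambda),  \label{mono}
\end{equation}
with $L_k$ holomorphic for $|\lambda|<\epsilon$. The function
$G_k=\lambda^{4k-2}(S_k-L_k\ln\lambda)$ is thus single-valued in the punctured
disk.

We compute its limit at $\lambda=0$ for $k\geq1$. By induction in
Eq.~(\ref{rec}), $z_j$ is a finite sum of polynomials in $F$ and its
derivatives multiplied by homogeneous functions of $(q,\lambda)$. These
functions have degrees $\geq-2j$ and are singular only at $q=\pm\lambda$. The
part of degree $-2j$ is $F^j$ times the value of $z_j$ for $F\equiv1$.

Let $\lambda\to0$ with bounded argument. Lead each hairpin first along the
circle and then radially to a circle of radius $|\lambda|/2$ about its turning
point. The arcs of the outer circle contribute $O(1)$ to $S_k$. On the
remaining part put $q=\lambda t$. The integrand of $\lambda^{4k-2}S_k$ with
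respect to $t$ is then bounded by ${\rm const}\cdot|t|^{1-4k}$, and dominated
convergence gives
\[
\lambda^{4k-2}S_k\to\mathcal V_kF_1(p)^{2k-1}+\mathcal V_k'F_2(p)^{2k-1}.
\]
Here $\mathcal V_k$ and $\mathcal V_k'$ are the hairpin integrals for
$F\equiv1$ and $\lambda=1$, extended to infinity. The same computation applies
to $F\equiv1$. In that case $S_k=0$, because the contour can be expanded to
infinity. Therefore $\mathcal V_k'=-\mathcal V_k$, and $G_k$ is holomorphic at
the origin with
\begin{equation}
G_k(0)=\mathcal V_k\left[F_1(p)^{2k-1}-F_2(p)^{2k-1}\right].
\end{equation}

By Sec.~\ref{S5a} and Eq.~(\ref{mono}), $G_k$ is subfactorial uniformly on
$|\lambda|=\epsilon/2$. By the maximum principle, $G_k(0)$ is subfactorial.
But $|\mathcal V_k|>(2k-2)!/\pi^{2k}$; see Appendix \ref{A2}. It follows that
$[F_2(p)/F_1(p)]^{2k-1}\to1$, which forces $F_2(p)=F_1(p)$. This is a
contradiction.

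Thus \emph{the complete analytic continuation of $F$ is a single-valued
function on a domain $\mathcal D\subset\mathbb C$.} We write $\mathcal D^*$
for $\mathcal D$ with the zeros of $F$ removed.

\subsection{Chords of the integrated potential\label{S5c}}

Let $V=\int\mathcal U\,ds$. The complexified graph of $V$, parametrized by its
slope, is the curve
\begin{equation}
P(u)=(s,V)=\int^u(1,u')\,\frac{du'}{F(u')},
\end{equation}
defined on the universal covering $\widetilde{\mathcal D}$ of $\mathcal D^*$.
Consider a short chord of this curve with ends $P_\pm$ and with
$P_+-P_-=(y,uy)$. Its midpoint $M=(X,Y)$ is determined by
\begin{equation}
y^{-1}\left[V(X+y/2)-V(X-y/2)\right]=u .  \label{chord}
\end{equation}
(Chords and their midpoints are familiar from Berry's work on Wigner functions
\cite{Berry}.) By the implicit function theorem, $M$ is holomorphic near $y=0$
and even in $y$:
\begin{equation}
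M(u,y)=\sum_{k\geq0}M_k(u)\,y^{2k},\qquad M_k=(X_k,Y_k),\qquad M_0=P .
\label{M}
\end{equation}

Let $w_\pm=\mathcal U(X\pm y/2)$ be the slopes of the curve at the ends of the
chord. Multiplying Eq.~(\ref{chord}) by $y$ and differentiating gives
$(w_+-w_-)\partial_uX=y$ and $(w_+-w_-)\partial_yX+(w_++w_-)/2=u$. Hence
\begin{equation}
w_\pm=u+y\,\frac{\pm\frac12-\partial_yX}{\partial_uX},\qquad
\partial_uY=\frac{w_++w_-}2\,\partial_uX=u\,\partial_uX-y\,\partial_yX .
\label{w}
\end{equation}
The last relation says that $Y_k'=uX_k'-2kX_k$. Differentiating it $2k$ times,
we find
\begin{equation}
M_k^{(2k+1)}(u)=(1,u)\,X_k^{(2k+1)}(u).  \label{Mder}
\end{equation}

We now relate these derivatives to $S_k$ for a short cut centered at
$p\in\mathcal D^*$. Take a fixed circle $|q|=\epsilon$ as the contour, run
counterclockwise with $\omega\approx iq$. Then $S_k$ is holomorphic for
$|\lambda|<\epsilon$. The formal series $r=(1-iz)/(1+iz)$ vanishes at
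$\lambda=0$ and satisfies
\[
\partial_sr=-i\sigma(2qr+\lambda+\lambda r^2),\qquad
\sigma\alpha z=i\sigma(q+\lambda r)+\partial_s\ln(1+r).
\]
Therefore
\begin{equation}
\sum_kS_k\sigma^{1-2k}=i\sigma\lambda\oint r\,ds,\qquad
r=-\frac\lambda2\sum_{j\geq0}\left(\frac{i}{2\sigma}\right)^j
(q^{-1}\partial_s)^jq^{-1}+O(\lambda^3).  \label{r}
\end{equation}

Put $\Phi=V-ps$, so that $\partial_s\Phi=q$. For $s$ on the contour and small
$t$, define $y(s)$ by $\Phi(s+y)-\Phi(s)=t$. Taylor's formula for the inverse
function of $\Phi$ reads
\[
y(s)=\sum_{j\geq0}\frac{t^{j+1}}{(j+1)!}\,(q^{-1}\partial_s)^jq^{-1}.
\]
The chord from $s$ to $s+y$ has slope $p+t/y$, so $s=X(p+t/y,y)-y/2$. As $s$
runs over the contour, $y\approx t/q$ goes once clockwise around the origin.
Integrating by parts and reversing the orientation, we get
\[
\oint y\,ds=\oint X(p+t/y,y)\,dy
=2\pi i\sum_k\frac{t^{2k+1}}{(2k+1)!}\,X_k^{(2k+1)}(p).
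\]
Thus $\oint(q^{-1}\partial_s)^{2k}q^{-1}ds=2\pi iX_k^{(2k+1)}(p)$, and
Eq.~(\ref{r}) gives
\begin{equation}
S_k=\pi\lambda^2(-4)^{-k}X_k^{(2k+1)}(p)+O(\lambda^4).  \label{key}
\end{equation}
As a check, $X_0'=1/F$ and $X_1=-F'/24$ reproduce the small-$\lambda$ limits
of Eq.~(\ref{S01}).

By Sec.~\ref{S5a} and Cauchy's inequality on $|\lambda|=\epsilon/2$, the
sequence (\ref{Mder}) is subfactorial locally uniformly in $\mathcal D^*$. Fix
$u_0\in\widetilde{\mathcal D}$ and write
\[
M_k(u)=T_k(u)+\int_{u_0}^u\frac{(u-u')^{2k}}{(2k)!}\,M_k^{(2k+1)}(u')\,du',
\]
where $T_k$ is the Taylor polynomial of degree $2k$ at $u_0$. The $k$th root
of the norm of the integral tends to zero locally uniformly on
$\widetilde{\mathcal D}$. The integrals thus contribute an entire function of
$y$ to the series (\ref{M}). Since $M$ is holomorphic near $(u_0,0)$, Cauchy's
inequalities give $\|T_k(u)\|\leq C[(1+|u|)/\rho]^{2k}$ for some $\rho>0$ and
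all $u$. Hence \emph{$M$ is holomorphic on the whole domain}
\begin{equation}
u\in\widetilde{\mathcal D},\qquad \|(y,uy)\|\equiv|y|+|uy|<\rho .  \label{dom}
\end{equation}
The bound $\rho$ on the length of the chord does not shrink when $u$
approaches a singular point of $F$. This is what will exclude such points.

Different sheets of $\widetilde{\mathcal D}$ differ by translations of the
curve. So $w_\pm$, which by Eq.~(\ref{w}) involve only derivatives of $X$, are
single-valued in $u\in\mathcal D^*$.

\subsection{Absence of singular points\label{S5d}}

Call the point $u=\infty$ regular if $\mathcal D$ contains a punctured
neighborhood of it and $F=O(u^3)$ there. Let $\Sigma$ be the closed subset of
the Riemann sphere that consists of $\mathbb C\setminus\mathcal D$, together
with $\infty$ if that point is not regular. We first show that $w_+$ takes no
value in $\Sigma$ on the domain (\ref{dom}).

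At $y=0$ we have $w_+=u$. For $y\neq0$ use the chord $v=(y,uy)$ as a local
coordinate, and put $P_\pm=M\pm v/2$. For small $y$ both maps take values on a
curve, so their Jacobian determinants vanish identically. The difference of
their Jacobian matrices is the unit matrix. Hence each has rank exactly one
everywhere. By the constant rank theorem, $P_+$ maps a neighborhood of any
point onto a smooth piece of curve. Its slope $w_+$ is therefore a
holomorphic map to the sphere.

Where $w_+\neq\infty$ and $dw_+\neq0$, this piece of curve is a graph $V(s)$
with $V''\neq0$, and the equation $V''=F(V')$ defines a germ $F$ at $w_+$.
Such points form the complement of a proper analytic subset, which is
connected. So all these germs are continuations of the original $F$, and
$w_+\in\mathcal D$.

Consider one of the remaining points. A punctured neighborhood of its image on
the curve comes from points of the type just treated. If the slope $w_*$ is
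finite, then $V'-w_*$ has a zero of some order $j\geq2$. This gives
$|F(w)|\asymp|w-w_*|^{1-1/j}$ in a punctured neighborhood of $w_*$, which is
impossible for a single-valued holomorphic function. If the slope is infinite,
the curve is a graph $s(V)$ and $F(w)=-w^3\,d^2s/dV^2=O(w^3)$, so $\infty$ is
regular. Thus $w_+$ omits $\Sigma$.

\emph{The set $\Sigma$ has at most two points.} Otherwise, let
$u_j\in\mathcal D^*$ tend to a finite point $u_*\in\Sigma$. The functions
$y\mapsto w_+(u_j,y)$ are defined on a fixed disk and omit $\Sigma$, so they
form a normal family by Montel's theorem. Every limit function takes the
omitted value $u_*$ at $y=0$, and is constant by Hurwitz's theorem. Hence
\[
F(u_j)=2\,\partial_yw_+(u_j,0)\to0 .
\]
So $F$, extended by zero outside $\mathcal D$, is continuous on $\mathbb C$
and holomorphic wherever it is nonzero. By Rad\'o's theorem \cite{Rudin} it is
entire. Then $\Sigma\subset\{\infty\}$, a contradiction.

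\emph{The set $\Sigma$ is empty.} Otherwise it contains an isolated point
$u_*$. Put $\zeta=u-u_*$ and $f=F$ if $u_*$ is finite, and put $\zeta=1/u$ and
$f=F/u^3$ if $u_*=\infty$. In both cases $f$ is holomorphic and unbounded in a
punctured disk, and $\|dP\|\leq C|d\zeta/f|$. By Appendix \ref{A3} there is a
path in $\mathcal D^*$ that tends to $u_*$ and has $\int|d\zeta/f|<\infty$.
Along a lift of this path, $P$ tends to a finite limit $P_*$. Let $W$ be the
component of the set $\{\|P-P_*\|<\rho/2\}\subset\widetilde{\mathcal D}$ that
contains the tail of the lift.

The slopes that do not belong to $\mathcal D^*$, including $\infty$, now form
a closed countable set. Let $\mathcal L\subset\mathbb C^2$ be the union of the
lines through the origin with these slopes. The pairs $(u,u')\in W\times W$
with $P(u)-P(u')\in\mathcal L$ form a closed countable union of analytic
hypersurfaces, so the complement is connected. On this complement the chord
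$P(u)-P(u')$ lies in the domain of $w_+$, and
\[
w_+\big(P(u)-P(u')\big)=u ,
\]
because this identity holds near the diagonal. The curve is not a straight
line, so we can fix $u'\in W$ with $P_*-P(u')\notin\mathcal L$. Letting $u$
run along the path, we obtain $w_+(P_*-P(u'))=u_*\in\Sigma$, a contradiction.

Therefore $F$ is entire and is $O(u^3)$, that is, a polynomial of degree at
most three. It vanishes at $U_{\rm L}$ and $U_{\rm R}$. These zeros are simple,
since a double zero gives $\mathcal U'\propto s^{-2}$ at infinity, contrary to
(\ref{class}). Such a polynomial is fixed by its slopes at the two zeros, so
the field has the form (\ref{cubic}). This completes the proof of (ii):
\emph{for every analytic step that is not cubic, inequality (\ref{div}) holds
almost everywhere in the Klein zone.}

\section{Steps with elementary distributions of pairs\label{S6}}

Let $\mathcal H$ be the set of real functions of large $\sigma$ that are
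definable in the structure $\mathbb R_{\rm an,exp}$ \cite{DMM94}. It contains
$\sigma$ and the real constants. It is closed under arithmetic operations,
real algebraic functions, $\exp$, $\ln$, $\arctan$, and under $\sin$ and
$\cos$ of bounded arguments. We need two known facts about it.
\begin{enumerate}
\item[(a)] $\mathcal H$ is a Hardy field \cite{DMM94}. It is closed under
differentiation, and each of its elements is monotone for large $\sigma$.
\item[(b)] If a function of $\mathcal H$ has an asymptotic expansion
$\sum_{j\geq0}f_j\sigma^{-j}$, this series converges for large $\sigma$
(Ref.~\cite{DMM97}, Sec.~5).
\end{enumerate}
In Ref.~\cite{DMM97}, property (b) and the divergence of Stirling's series are
used to show that the gamma function is not in $\mathcal H$. We follow that
idea.

To allow interference terms, we call a function of $\sigma$ \emph{elementary}
if for large $\sigma$ it is a ratio of finite sums,
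\begin{equation}
\frac{\sum_jA_j(\sigma)\,e^{i\theta_j(\sigma)}}
{\sum_jB_j(\sigma)\,e^{i\theta_j(\sigma)}},  \label{elem}
\end{equation}
where $\theta_j$ and the real and imaginary parts of $A_j$ and $B_j$ belong to
$\mathcal H$. The distribution (\ref{N}) is of this form.

Suppose that $N_n^{\rm cr}$ has the form (\ref{elem}) for a given $n$. Merging
terms, we may assume that all differences $\theta_j-\theta_l$ with $j\neq l$
are unbounded. Dividing by the largest $B_j$, we may also assume that $B_1=1$
and $|B_j|\leq1$. By Eq.~(\ref{asym}), $e^{\sigma S_0}N_n^{\rm cr}$ has the
asymptotic series
\begin{equation}
\exp\Big(-\sum_{k\geq1}S_k\sigma^{1-2k}\Big)=\sum_{j\geq0}f_j\sigma^{-j}.
\label{fs}
\end{equation}
If $f^{[K]}$ is the sum of its first $K$ terms, then
\[
\sum_j\left(e^{\sigma S_0}A_j-f^{[K]}B_j\right)e^{i\theta_j}=O(\sigma^{-K}).
\]

Each coefficient in this sum must itself be $O(\sigma^{-K})$. Otherwise,
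dividing by the largest one and using (a), we would get
$\sum_j\gamma_je^{i\theta_j}\to0$ with constants $\gamma_j$ that are not all
zero. This is plainly impossible for a single term. For several terms, let
$\tau$ be the function $|\theta_j-\theta_l|$, $j\neq l$, with the smallest
derivative. Each $d(\theta_j-\theta_l)/d\tau$ is eventually monotone and at
least one in modulus. Integration by parts shows that
$\int e^{i(\theta_j-\theta_l)}d\tau$ stays bounded. The average of
$|\sum_j\gamma_je^{i\theta_j}|^2$ over $\tau$ is then
$\sum_j|\gamma_j|^2>0$, again a contradiction.

In particular, the function $e^{\sigma S_0}{\rm Re}\,A_1\in\mathcal H$ has the
expansion (\ref{fs}). By (b) this series converges, and so does its logarithm.
Hence $S_k$ is subfactorial. By Sec.~\ref{S5}, this can happen on a set of
positive measure only for a cubic step. Together with Eq.~(\ref{N}) this
proves (iii) and its converse: \emph{an analytic step has an elementary
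distribution of created pairs if and only if it is a translate of a step
(\ref{family}).}

\section{Concluding remarks\label{S7}}

The Sauter step and the step of Ref.~\cite{BGG} are two members of a family
with an arbitrary ratio of tail lengths, and this family exhausts the analytic
steps with elementary distributions. For prescribed asymptotic values and tail
lengths there is exactly one such step, up to translation. The gradient
expansion of $\ln N_n^{\rm cr}$ either stops at its first term or diverges
factorially almost everywhere.

The criterion is easy to apply. For example, for $U\propto-t$ with
$t=(1+e^{x/\sigma})^{-\nu}$, $\nu>0$, the field is proportional to
$t(1-t^{1/\nu})$. Only $\nu=1$ and $\nu=1/2$, the two known cases, give
elementary distributions. A Gaussian field gives a divergent expansion.

The classification concerns spinor QED and the steps (\ref{class}). It does
not cover piecewise-defined steps, fields that vanish at a finite point, or
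formulas with nested oscillations such as $\sin(\sin\sigma)$. In $d=2$, where
$\pi_\perp=m$, it applies if the mass is treated as a variable.

\appendix

\section{Estimates for the semiclassical solutions\label{A1}}

The following estimates are standard \cite{Olver}. Truncate $z$ after $z_K$,
and let $Q$ be the matrix with columns
$z_{\rm e}^{-1/2}(1,z_{\rm o}\pm z_{\rm e})^T$. The substitution $\psi=Q\eta$
turns Eq.~(\ref{dirac}) into
\[
\partial_s\eta=\left[\sigma\alpha z_{\rm e}\,{\rm diag}(1,-1)+\mathcal R\right]\eta .
\]
On a compact path that avoids the turning points,
$\int\|\mathcal R\|\,|ds|=O(\sigma^{-K})$. The same bound holds on the
half-lines $s\leq s_1$ and $s\geq s_2$. There $\alpha$ and $\omega$ are bounded
away from zero, and each term of $\mathcal R$ contains a derivative of
$\mathcal U$. By (\ref{class}) all these derivatives are bounded and
integrable.

Suppose that $\pm{\rm Re}\int\omega\,ds$ does not decrease along the path.
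After the exponential of $\phi_\pm$ is factored out, the equation for $\eta$
is a Volterra equation whose kernel is bounded by
${\rm const}\cdot\|\mathcal R\|$. By Gronwall's inequality, the solution that
equals the truncated $\phi_\pm$ at the initial point agrees with it along the
path with relative error $O(\sigma^{-K})$. The initial point may be
$s=\mp\infty$, in which case the solution is asymptotically a plane wave.

Next we bound $z_j$. Take a disk of radius at most one, on whose closure $F$
is holomorphic and $\omega\neq0$. Let $\delta(u)$ be the distance to its
boundary. If $|z_{j-1}|\leq(j-1)!\,b_{j-1}\delta^{1-j}$, Cauchy's inequality
gives $|\partial_uz_{j-1}|\leq3\,j!\,b_{j-1}\delta^{-j}$. By Eq.~(\ref{rec})
and induction,
\[
|z_j|\leq j!\,b_j\,\delta^{-j},\qquad
b_j=C\Big(b_{j-1}+\sum_{l=1}^{j-1}b_lb_{j-l}\Big).
\]
The series $\mathcal B=\sum_{j\geq1}b_jt^j$ solves
$\mathcal B=C[t(b_0+\mathcal B)+\mathcal B^2]$, so it converges near $t=0$ and
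$b_j$ grows at most geometrically. Covering the contour by finitely many disks
gives $|S_k|\leq C_1^{k+1}(2k)!$, locally uniformly in $u_\pm$.

\section{Hairpin integrals for a constant field\label{A2}}

Consider the Weber equation
$\varepsilon^2f''=(\zeta^2/4-\Lambda+\varepsilon\nu/2)f$. Integrate the terms
of positive order in $\varepsilon$ of the formal series $f'/f$ from infinity
on one sheet, around a turning point, to infinity on the other sheet. Up to
orientation, the result is the Voros coefficient
\[
\sum_{j\geq1}\frac{{\rm B}_{j+1}\big((\nu+1)/2\big)}{j(j+1)}
\left(\frac{\varepsilon}{\Lambda}\right)^j ,
\]
where ${\rm B}_j(\cdot)$ are the Bernoulli polynomials; see Theorem 4.10 of
Ref.~\cite{IKT} and the earlier works cited there.

For $F\equiv1$ and $\lambda=1$, the function $f=\psi_1+i\psi_2$ obeys
$\partial_q^2f=[\sigma^2(1-q^2)+i\sigma]f$. This is the Weber equation with
$\zeta=\sqrt2\,q$, $\varepsilon=i/\sigma$, $\Lambda=1/2$ and $\nu=-1$.
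Moreover, $\partial_q\ln f=\sigma\alpha z+\partial_q\ln(1+iz)$. Since
$z_j=O(q^{-2j})$ and $(1+iz_0)^{-1}=O(q)$ on both sheets, the last term does
not contribute to the integrals at negative powers of $\sigma$. Hence
\[
|\mathcal V_k|=\frac{2^{2k-1}\,|{\rm B}_{2k}(0)|}{2k(2k-1)}
>\frac{(2k-2)!}{\pi^{2k}},
\]
where we used $|{\rm B}_{2k}(0)|>2(2k)!/(2\pi)^{2k}$.

\section{A path of finite length to an isolated singular point\label{A3}}

Let $f$ be holomorphic and unbounded on $0<|\zeta|\leq\epsilon$. We need a path
to the origin that avoids the zeros of $f$ and has $\int|d\zeta/f|<\infty$.
This is a simple case of a theorem of Huber \cite{Huber}, and a length-area
argument suffices.

Choose a point where $f'\neq0$ and where $|f|$ exceeds its maximum on
$|\zeta|=\epsilon$. Let $\zeta(\tau)$ be the local inverse of $\tau=\ln f$ near
the corresponding value $\tau_0$. For small real $\eta$, continue it as far as
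possible along the half-line $\tau=\tau_0+i\eta+t$, $t\geq0$. We discard the
countably many $\eta$ for which $e^\tau$ meets a critical value of $f$.

Along each resulting path $|f|$ increases, so the path meets neither a zero of
$f$ nor the outer circle. Being maximal, it has no limit point in the
punctured disk, so it tends to the origin. Paths with different $\eta$ are
disjoint, whence $\iint|\zeta'(\tau)|^2dt\,d\eta\leq\pi\epsilon^2$. For almost
every $\eta$ we thus have $\int|\zeta'|^2dt<\infty$. By the Cauchy--Schwarz
inequality, $\int|d\zeta/f|={\rm const}\cdot\int|\zeta'|e^{-t}dt$ is finite.

\end{document}
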